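# Optimum unambiguous discrimination of typical sets of quantum states and its smallest optical realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearly independent quantum states can be distinguished without error if an inconclusive answer is allowed. For single-photon states this can be done with a linear optical multiport. The optimum is known explicitly only for a few states or for special families, and general designs for $n$ states use about $n$ extra ports and at least of order $n^2$ beam splitters. We determine the least numbers of ports and beam splitters for almost every ensemble. We then solve the optimization asymptotically for all but a vanishing fraction of the ensembles of $n$ states in $n$ modes. The optimal success probability is $(9\pi^2/64)\ln^2 n/n^2$ to leading order. The optimal measurement identifies only $(9\pi^2/64)\ln^2 n$ of the states, and its smallest network has that many extra ports and $n$ times that many beam splitters. The Gram matrix of the failure states has $\frac34\ln n$ zero eigenvalues. An exact law, valid for every $n$, connects the success probability with the number of states identified.

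## I. Introduction

A measurement that never confuses nonorthogonal states must sometimes give no answer. One would like to know how rarely this can happen, and how large an apparatus is needed to do that well.

Ivanovic, Dieks, and Peres [1] solved the problem for two equally likely states, and Jaeger and Shimony [2] for arbitrary priors. Chefles [3] showed that the states must be linearly independent, and Chefles and Barnett [4] treated symmetric states. Sun, Hillery, and Bergou [5] expressed the optimum through the Gram matrix of the failure states, which must be nonnegative and singular, and solved examples with three states. Eldar [6] formulated the problem as a semidefinite program, and three states have since been treated in general [7]. For $n$ random states in $n$ dimensions, Montanaro [8] showed that minimum-error discrimination asymptotically succeeds with probability above $0.72$. We know of no corresponding solution for unambiguous discrimination. Related random programs are studied in Ref. [9], but there the diagonal of the variable is fixed rather than bounded below.

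The optical realization of Ref. [5] divides one photon among $n$ modes and factorizes a unitary transformation by the method of Reck *et al.* [10]. It uses up to $n-1$ extra ports and $3n(n-1)/2$ beam splitters. Constructions based on the singular value decomposition [11,12] need at most $n^2$ beam splitters. Chen *et al.* [13] counted the ancilla dimensions of a given measurement. Honeycutt and Chitambar [14] recently cast the choice of the smallest ancilla as a rank minimization and showed that $n-1$ dimensions can be necessary. These results do not say what the optimal measurement costs for a typical ensemble.

Let $P$ be the optimal success probability. Let $s$ be the number of states that the optimal measurement identifies with nonzero probability, and $k$ the number of zero eigenvalues of its failure matrix. We prove the following.

**(A)** The optimum can always be realized with $m$ extra ports and $B$ beam splitters, where
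$$m=s-k,\qquad B=sn-\tfrac12k(k+1).\tag{1.1}$$
No optimal network has fewer ports. For almost every ensemble, none has fewer beam splitters.

**(B)** Choose the ensemble uniformly at random, in the sense of Sec. IV, with $n\ge2$. Given $s$, the probability $P$ has the beta distribution with parameters $s$ and $n^2-s$. In particular, $\mathbb EP=\mathbb Es/n^2$.

**(C)** For such an ensemble, as $n\to\infty$,
$$\frac{n^2P}{\ln^2n}\to\frac{9\pi^2}{64},\qquad \frac{s}{\ln^2n}\to\frac{9\pi^2}{64},\qquad \frac{k}{\ln n}\to\frac34\tag{1.2}$$
in probability. The first limit also holds for independent Haar-random states with equal priors.

The smallest optimal network therefore typically has about $1.39\ln^2n$ extra ports and $1.39\,n\ln^2n$ beam splitters.

Section II gives the conditions for an optimum. Statement (A) is proved in Sec. III and statement (B) in Sec. IV. In Sec. V we find $P$ and $s$ for large $n$, and in Sec. VI we find $k$. Section VII contains examples and comparisons, and Sec. VIII the conclusions.

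## II. Optimal probabilities for unambiguous discrimination

We describe an ensemble by an invertible $n\times n$ matrix $X$ with columns $x_i$, and set $W=X^\dagger X$. The states are $x_i/|x_i|$ and their priors are $\eta_i=W_{ii}/\mathrm{tr}\,W$.

Let $r_i$ be the rows of $X^{-1}$. The measurement operator that announces state $i$ must annihilate the other states, so
$$\Pi_i=d_i\,r_i^\dagger r_i,\qquad d_i\ge0 .$$
With $D=\mathrm{diag}(d_i)$, the inconclusive operator $\Pi_0=1-\sum_i\Pi_i$ satisfies
$$X^\dagger\Pi_0X=W-D\equiv C .$$
Up to a scaling of rows and columns, $C$ is the failure matrix of Ref. [5]. The success probability is $\mathrm{tr}\,D/\mathrm{tr}\,W$. Hence $P=\tau/\mathrm{tr}\,W$, where by semidefinite duality [6]
$$\tau=\max\{\mathrm{tr}\,D:\ 0\le D\le W,\ D\text{ diagonal}\}
=\min\{\mathrm{tr}\,WZ:\ Z\ge0,\ Z_{ii}\ge1\}.\tag{2.1}$$
Both programs are strictly feasible, so both optima are attained. A feasible pair is optimal exactly when
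$$CZ=0,\qquad d_i(Z_{ii}-1)=0\quad\text{for all }i.\tag{2.2}$$

The optimal $D$ is unique, as is known from factor analysis [15]. Indeed, two optima satisfy $(D-D')Z=0$, and every $Z_{ii}$ is nonzero. We may therefore define
$$S=\{i:d_i>0\},\qquad s=|S|,\qquad k=\dim\ker C=\dim\ker\Pi_0 .$$
Equation (2.2) gives $1\le\mathrm{rank}\,Z\le k$, and $k\le s$ because $C+D$ is invertible.

## III. Smallest optical realization

A network acts on the $n$ signal modes and on $m$ extra modes in the vacuum state. It is a finite sequence of phase shifters and beam splitters, and a beam splitter may perform any $U(2)$ transformation on any two modes. Each output has a detector, which announces either a state or failure.

Each detector contributes an operator of rank at most one, so $n+m$ is at least the sum of the ranks of $\Pi_0,\dots,\Pi_n$. This is the count of Ref. [13], and it gives
$$m\ge s-k.\tag{3.1}$$

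To attain Eq. (1.1), we trim the singular value construction [11,12]. Let $T$ be the $s\times n$ matrix with rows $\sqrt{d_i}\,r_i$, $i\in S$. Since $T^\dagger T=1-\Pi_0$, we can write $T=U_1\Sigma V$. Here $U_1$ is unitary, $V$ has $s$ orthonormal rows, and the diagonal matrix $\Sigma$ has $k$ entries equal to one followed by $s-k$ smaller ones.

By changing $U_1$, we may replace the first $k$ rows of $V$ by any orthonormal basis of their span. Choose them successively so that the last $k-j$ entries of row $j$ vanish.

Now multiply $V$ from the right by beam splitter matrices, turning its rows into coordinate vectors one after another [10]. When row $j$ is reached, its first $j-1$ entries vanish by orthogonality. If $j\le k$, its last $k-j$ modes have not yet been touched, so it costs $n-k$ beam splitters. If $j>k$, it costs $n-j$. The inverse of this sequence implements $V$.

The matrix $\Sigma$ needs $s-k$ beam splitters, each with one extra mode, and $U_1$ needs $s(s-1)/2$. All unused outputs announce failure. The total is
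$$k(n-k)+\sum_{j=k+1}^s(n-j)+(s-k)+\frac{s(s-1)}2=sn-\frac{k(k+1)}2 .$$

We next show that this number is minimal. Counting the parameters of the network [12] is not enough, because the optimal measurement does not determine the ensemble. The dual solution supplies the missing parameters.

Consider an optimal network. Call a mode *lit* if it is a signal mode or has met a lit mode at a beam splitter. Delete all beam splitters between two unlit modes, and all modes that are never lit. This does not change the measurement. Suppose $B$ beam splitters and $m$ extra modes remain, so that Eq. (3.1) still holds.

Move all removable phases forward to the detectors, where they have no effect. Each beam splitter then has two real parameters. At the $m$ beam splitters that light a new mode, only one column of the matrix matters, and one parameter suffices. For a fixed layout and labelling of the detectors, the operators $\Pi_i$ thus depend on $2B-m$ angles.

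Put $H=XZX^\dagger$ with $Z$ optimal. Equation (2.2) implies $\Pi_0H=0$ and $\mathrm{tr}(\Pi_iH)=d_i$. Consequently,
$$r_i^\dagger r_i=\frac{\Pi_i}{\mathrm{tr}(\Pi_iH)},\qquad i\in S.\tag{3.2}$$
The Hermitian matrix $H$ is supported on $\ker\Pi_0$ and so adds at most $k^2$ real parameters. The right-hand sides of Eq. (3.2) therefore range over a semialgebraic set of dimension at most $2B-m+k^2$.

The left-hand sides range over the $s$-tuples of nonnegative rank-one matrices, a manifold of dimension $s(2n-1)$. A subset of smaller dimension corresponds to a set of matrices $X$ of measure zero. There are only countably many choices of layout, labelling, $S$, and $k$. Hence, for almost every $X$, every optimal network satisfies
$$2B-m+k^2\ge s(2n-1).$$
Together with Eq. (3.1), this gives $B\ge sn-k(k+1)/2$ and proves (A).

## IV. Distribution of the optimal probabilities

The density matrix $W/\mathrm{tr}\,W$ specifies an ensemble up to a unitary transformation. We call the ensemble *uniform* if this matrix has the normalized Lebesgue, or Hilbert–Schmidt, distribution.

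That distribution is obtained by taking the entries of $X$ to be independent standard complex Gaussians [16]. The matrix $W$ then has density proportional to $e^{-\mathrm{tr}\,W}$ on the positive cone. Its trace has the gamma distribution with shape $n^2$ and is independent of $W/\mathrm{tr}\,W$. The states are independent and Haar distributed, and $\max_i|n\eta_i-1|\to0$ in probability.

Let $\Omega_S$ be the set of $W$ whose optimal $D$ has support $S$. Let $\Delta\ge0$ be diagonal and supported on $S$. If $W\in\Omega_S$ has the optimal pair $(D,Z)$, then Eq. (2.2) shows that $(D+\Delta,Z)$ is optimal for $W+\Delta$.

Conversely, suppose that $W\in\Omega_S$ and $d_i>\Delta_{ii}$ for all $i\in S$. Then $W-\Delta=C+(D-\Delta)$ is positive definite, because its kernel is $\ker C\cap\ker D=\ker W$. The pair $(D-\Delta,Z)$ is optimal for it. We have shown that
$$\{W\in\Omega_S:\ d_i>\Delta_{ii}\text{ for all }i\in S\}=\Omega_S+\Delta .$$
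Translation by $\Delta$ multiplies the density by $e^{-\mathrm{tr}\,\Delta}$, so
$$\Pr(d_i>\Delta_{ii}\text{ for all }i\in S\mid\Omega_S)=\prod_{i\in S}e^{-\Delta_{ii}}.\tag{4.1}$$

In conclusion, *given $S$, the nonzero $d_i$ are independent exponential variables of mean one.* This resembles Edelman's exponential law for the least eigenvalue of $W$ [17].

Given $s$, the sum $\tau$ has the gamma distribution with shape $s$. Since $\tau=P\,\mathrm{tr}\,W$ and $\mathrm{tr}\,W$ is independent of $(P,s)$,
$$\mathbb E(P^l\mid s)=\frac{s(s+1)\cdots(s+l-1)}{n^2(n^2+1)\cdots(n^2+l-1)} .$$
These are the moments of the beta distribution in (B), which is now proved.

## V. Optimal probabilities for many states

Put $L=\ln n$ and
$$y_*=(3\pi L/8)^2 .$$
We shall prove that $\tau/y_*\to1$. "With high probability" means with probability tending to one.

Write $W=UYU^\dagger/n$, where $Y=\mathrm{diag}(y_1\le\dots\le y_n)$. The matrix $U$ is Haar distributed and independent of $Y$. Define $u_i=\sqrt n\,U^\dagger e_i$, where $e_i$ is the $i$th coordinate vector. In the eigenbasis, after rescaling $Z$, Eq. (2.1) becomes
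$$\tau=\max\Big\{\sum_id_i:\ d_i\ge0,\ \sum_id_iu_iu_i^\dagger\le Y\Big\}
=\min\{\mathrm{tr}\,YZ:\ Z\ge0,\ u_i^\dagger Zu_i\ge1\}.\tag{5.1}$$

**The small eigenvalues.** Let $N(y)$ count the $y_j\le y$, and let $\gamma(t)=\sum_j(y_j+t)^{-1}$. For $G=(W+t/n)^{-1}$, Gaussian integration by parts gives
$$\mathbb E\,\mathrm{tr}(WG)=\mathbb E\,[\,n\,\mathrm{tr}\,G-\mathrm{tr}(WG)\,\mathrm{tr}\,G\,].$$
Since $\mathrm{tr}\,G=n\gamma$ and $\mathrm{tr}(WG)=n-t\gamma$, this reads
$$t\,\mathbb E\gamma^2+(t/n)\,\mathbb E\gamma=1.\tag{5.2}$$
Thus $\mathbb E\gamma\le t^{-1/2}$, which implies
$$\mathbb EN(y)\le2\sqrt y,\qquad \mathbb E\sum_{y_j>y}\frac1{y_j}\le\frac2{\sqrt y}.\tag{5.3}$$

The eigenvalues of a complex Wishart matrix form a determinantal process with a Hermitian projection kernel [18]. For such a process, the variance of a sum $\sum_j\varphi(y_j)$ is at most $\mathbb E\sum_j\varphi(y_j)^2$. Hence $\mathrm{Var}\,\gamma\le t^{-3/2}$, and Eq. (5.2) gives $L\gamma(xL^2)\to x^{-1/2}$ in probability for each $x>0$.

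The limit is the Stieltjes transform of the density $1/(\pi\sqrt y)$. By the continuity theorem for these transforms,
$$N(v^2y_*)/L\to3v/4\quad\text{in probability, for each }v>0.\tag{5.4}$$

With $f(x)=x-1-\ln x$, define
$$\Phi_r(y)=\sum_{j\le r,\ y_j<y}f(y_j/y)=\int_0^y\min\{N(x),r\}\Big(\frac1x-\frac1y\Big)dx ,$$
and write $\Phi=\Phi_\infty$. By Eq. (5.3), the range $x<\epsilon L^2$ contributes at most $4\sqrt\epsilon\,L$ on average. Equation (5.4) therefore gives, for $a>0$ and $0<\beta\le\infty$,
$$\frac{\Phi_{\lfloor\beta L\rfloor}(a^2y_*)}L\to F(a,\beta)=\int_0^a\min\Big\{\frac{3v}4,\beta\Big\}\Big(\frac2v-\frac{2v}{a^2}\Big)dv .\tag{5.5}$$
In particular $F(a,\infty)=a$. The level $y_*$ is thus the one at which $\Phi$ reaches $\ln n$.

**The eigenvectors.** Let $K=N(L^6)$. With high probability, $K\le L^4$ and $y_1\ge1/L$. In the estimates below we condition on a spectrum with the high-probability properties just found. A prime denotes restriction to the first $K$ coordinates, and a double prime restriction to the rest.

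The first $K$ columns of $U$ can be generated as $\Gamma(\Gamma^\dagger\Gamma)^{-1/2}$, with $\Gamma$ an $n\times K$ Gaussian matrix. Then $u_i'=(\Gamma^\dagger\Gamma/n)^{-1/2}g_i$, where the $g_i$ are independent standard complex Gaussian vectors in $\mathbb C^K$. Since $\mathbb E\|\Gamma^\dagger\Gamma/n-1\|_F^2=K^2/n$, with high probability
$$\max_i|g_i|^2\le3L^5,\qquad \max_i|u_i'-g_i|\le n^{-1/3}.\tag{5.6}$$
We may therefore replace $u_i'$ by $g_i$, with error $o(1)$, in any quadratic form whose norm is bounded by a fixed power of $L$.

For the remaining coordinates we use the following bound. With high probability, for $y=y_*$, $L^3$, and $L^6$,
$$\max_i\sum_{y_j>y}\frac{|u_{ij}|^2}{y_j}\le\frac{5\ln L}{\sqrt y}.\tag{5.7}$$
To prove it, represent a single $u_i$ as $\sqrt n\,\xi/|\xi|$, with $\xi$ standard Gaussian in $\mathbb C^n$. Except with exponentially small probability, $|\xi|^2\ge n/2$. With sums restricted to $y_j>y$,
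$$\mathbb E\exp\Big(\frac y2\sum\frac{|\xi_j|^2}{y_j}\Big)\le\exp\Big(y\sum\frac1{y_j}\Big).$$
So $\sum|\xi_j|^2/y_j\le2\sum1/y_j+4L/y$, except with probability $n^{-2}$. By Eq. (5.3), $\sum1/y_j\le(\ln L)/\sqrt y$ with high probability. Since $y\ge L^2$, a union bound over $i$ gives Eq. (5.7).

**Upper bound.** Write $x_+=\max(x,0)$, and define
$$Z_y=\mathrm{diag}\big((y/y_j-1)_+\big),\qquad \theta_y=\sum_j(1-y_j/y)_+ .$$
These satisfy
$$\mathrm{tr}\,YZ_y=y\theta_y,\qquad \det(1+Z_y)=e^{\theta_y+\Phi(y)}.\tag{5.8}$$
Take $y=a^2y_*$ with $a>1$. Then $\theta_y$ is of order $L$, and Markov's inequality gives
$$\Pr(g_i^\dagger Z_yg_i\le\theta_y)\le\frac{e^{\theta_y}}{\det(1+Z_y)}=e^{-\Phi(y)}=n^{-a+o(1)} .$$
With high probability, therefore, $u_i^\dagger Z_yu_i\ge\theta_y-o(1)$ for all $i$. The matrix $(1+o(1))Z_y/\theta_y$ is feasible in Eq. (5.1), and
$$\tau\le(1+o(1))\,a^2y_*.\tag{5.9}$$

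**Lower bound.** We prove a statement that will also control $k$.

*Fix $a$ and $\beta$ with $F(a,\beta)<1$, and fix $0<\epsilon<1/3$. With high probability, every feasible $Z$ of rank at most $\beta L$ satisfies*
$$\mathrm{tr}\,YZ>(1-3\epsilon)\,a^2y_*.\tag{5.10}$$

Put $y=a^2y_*$ and $r=\min\{K,\lfloor\beta L\rfloor\}$. Suppose $Z$ violates Eq. (5.10). By Eq. (5.7),
$$u_i''^\dagger Z''u_i''\le\mathrm{tr}(Y''Z'')\sum_{j>K}\frac{|u_{ij}|^2}{y_j}=o(1).$$
The triangle inequality for the seminorm $(u^\dagger Zu)^{1/2}$ and Eq. (5.6) then give
$$g_i^\dagger Z'g_i\ge1-o(1)\quad\text{for all }i.\tag{5.11}$$

The block $Z'$ belongs to the set $\mathcal Z$ of nonnegative $K\times K$ matrices of rank at most $r$ with $\mathrm{tr}\,Y'Z'\le(1-3\epsilon)y$. These matrices have norm at most $yL$. Hence $\mathcal Z$ contains a $1/n$-net, in operator norm, with $\exp O(L^9)$ elements.

Fix an element $Z'$ of this net, with eigenvalues $z_1\ge z_2\ge\cdots$. We change the measure, using the reverse water-filling variances of rate-distortion theory [19]. Let $\mu$ be the centered complex Gaussian law with variance $\sigma_j=\min\{1,y_j/y\}$ along the $j$th eigenvector for $j\le r$, and variance one in the other directions. The rearrangement inequality for traces gives
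$$\mathbb E_\mu\,g^\dagger Z'g=\sum_{j\le r}z_j\sigma_j\le\frac1y\sum_{j\le r}z_jy_j\le\frac{\mathrm{tr}\,Y'Z'}y\le1-3\epsilon .$$
By Markov's inequality, the event $g^\dagger Z'g\le1-2\epsilon$ has $\mu$-probability at least $\epsilon$.

Let $\ell$ be the density of $\mu$ relative to the standard Gaussian law. Under $\mu$, the variable $\ln\ell$ has mean $\sum_jf(\sigma_j)=\Phi_r(y)$ and variance $\sum_j(1-\sigma_j)^2=O(L)$. Choose $b$ with $F(a,\beta)<b<1$. Chebyshev's inequality gives $\mu(\ell>n^b)=o(1)$. Under the standard law, therefore,
$$\Pr(g^\dagger Z'g\le1-2\epsilon)\ge\tfrac12\epsilon\,n^{-b}.$$

The probability that none of the $n$ vectors $g_i$ falls in this event is at most $\exp(-\epsilon n^{1-b}/2)$. Its sum over the net tends to zero. With high probability, every element of $\mathcal Z$ thus has an index $i$ with $g_i^\dagger Z'g_i\le1-2\epsilon+o(1)$. This contradicts Eq. (5.11) and proves Eq. (5.10).

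Now take $\beta=\infty$ and $a<1$ in Eq. (5.10), and combine the result with Eq. (5.9). Letting $a\to1$ and $\epsilon\to0$ gives $\tau/y_*\to1$. Since $\mathrm{tr}\,W/n^2\to1$, this is the first limit in Eq. (1.2).

Replacing the priors by $1/n$ changes the success probability of every measurement by a factor $1+o(1)$. The first limit therefore holds for equal priors too.

Finally, given $s$, the variable $\tau$ has mean $s$ and variance $s$, by Eq. (4.1). Chebyshev's inequality shows that $\tau/y_*\to1$ forces $s/y_*\to1$. This is the second limit.

## VI. Dimension of the failure space

The failure states span a space of dimension $n-k$. We now show that $k/L\to3/4$.

If $\beta<3/4$, then $F(1,\beta)<1$. We can choose $a>1$ and $\epsilon>0$ with $F(a,\beta)<1$ and $(1-3\epsilon)a^2>1$. By Eq. (5.10), no $Z$ of rank at most $\beta L$ is then optimal. Since $\mathrm{rank}\,Z\le k$, we have $k>\beta L$ with high probability.

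Next let $\beta>3/4$, and suppose that $k\ge\beta L$. We evaluate one sum in two ways and obtain a contradiction. Choose $0<\delta\le1$ and $\kappa>0$ with $\frac34\sqrt{1+\delta}+2\kappa<\beta$, and put $h=\lceil\kappa L\rceil$. Call a coordinate *middle* if $(1+\delta)y_*<y_j\le L^3$, and *high* if $y_j>L^3$.

Let $R$ have columns $\sqrt{d_i}\,Y^{-1/2}u_i$, with the optimal $d_i$. Then $RR^\dagger\le1$, and the eigenvalue one has multiplicity $k$. By Eq. (5.4), this eigenspace contains $h$ orthonormal vectors supported on the middle and high coordinates. Let them be the columns of $M=M_{\rm mid}+M_{\rm high}$.

We have $\|R^\dagger M\|_F^2=h$, while Eq. (5.7) gives
$$\|R^\dagger M_{\rm high}\|_F^2\le5\tau L^{-3/2}\ln L=o(L).$$
Thus $\|R^\dagger M_{\rm mid}\|_F^2\ge h-o(L)$. The matrix
$$A=y_*\,Y^{-1/2}M_{\rm mid}M_{\rm mid}^\dagger Y^{-1/2}$$
consequently satisfies
$$\sum_id_i\,u_i^\dagger Au_i\ge y_*h-o(L^3),\qquad \max_iu_i^\dagger Au_i=O(L\ln L).\tag{6.1}$$
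The second estimate is Eq. (5.7) at $y=y_*$. Moreover, $A$ belongs to the set $\mathcal A$ of nonnegative matrices on the middle coordinates with rank at most $h$ and norm at most $1/(1+\delta)$.

Put $\epsilon=\delta/2$, $Z_*=Z_{y_*}$, and $\theta=\theta_{y_*}$. Equations (5.1), (5.8), and (6.1) give the first evaluation,
$$\sum_id_i\,u_i^\dagger(Z_*-\epsilon A)u_i\le y_*(\theta-\epsilon h)+o(L^3).\tag{6.2}$$

For the second, consider any fixed $A\in\mathcal A$. Since $-\ln(1-x)\le x(1+x)$ for $0\le x\le1/2$,
$$-\ln\det(1-\epsilon A)\le\frac{\epsilon(1+\epsilon)h}{1+\delta}\le\epsilon h-3\omega L,\qquad \omega=\frac{\kappa\delta^2}{24}.$$
The matrices $Z_*$ and $A$ act on disjoint coordinates. Markov's inequality and Eq. (5.8) therefore yield
$$\Pr\big[g_i^\dagger(Z_*-\epsilon A)g_i\le\theta-\epsilon h+\omega L\big]\le e^{-\Phi(y_*)-2\omega L}\le n^{-1-\omega}.$$
By independence, the probability that at least $L^{1.7}$ indices fall in this event is at most $\exp(-\omega L^{2.7})$.

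With high probability there are at most $L^{1.6}$ middle coordinates, by Eq. (5.3). Each $A\in\mathcal A$ has the form $A_1A_1^\dagger$, where $A_1$ has $h$ columns. Hence $\mathcal A$ contains an $L^{-6}$-net with $\exp O(L^{2.6}\ln L)$ elements. A union bound and Eq. (5.6) now show that, with high probability, for *every* $A\in\mathcal A$ all but $L^{1.7}$ indices satisfy
$$u_i^\dagger(Z_*-\epsilon A)u_i\ge\theta-\epsilon h+\omega L-o(1).\tag{6.3}$$

Apply this to the matrix $A$ constructed above. For each exceptional index, the two sides of Eq. (6.3) differ in the wrong direction by at most $O(L\ln L)$, by Eq. (6.1). Equation (4.1) and $s=O(L^2)$ give $\max_id_i\le3\ln L$ with high probability. The exceptional indices thus cost at most $O(L^{2.7}\ln^2L)$, and
$$\sum_id_i\,u_i^\dagger(Z_*-\epsilon A)u_i\ge y_*(\theta-\epsilon h+\omega L)-o(L^3).$$
Since $\omega Ly_*$ is of order $L^3$, this contradicts Eq. (6.2). Hence $k<\beta L$ with high probability, and (C) is proved.

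## VII. Examples and comparisons

**Two states.** Here $W/\mathrm{tr}\,W$ is uniform in the Bloch ball. Both states are identified exactly when $|W_{12}|<\min\{W_{11},W_{22}\}$ [2]. This region is a double cone occupying half of the ball. In it $P=1-\rho$, where $\rho$ is the distance from the axis. The conditional density of $P$ is therefore $6P(1-P)$, in agreement with (B). Since $\mathbb Es=3/2$, we obtain $\mathbb EP=3/8$.

**Three states.** A standard dimension count [20] shows that $k^2\le s$ for almost every $W$. Indeed, the matrices $C+D$, with $C$ of corank $k$ and $D$ supported on $s$ indices, form a set of dimension at most $n^2-k^2+s$. The same bound holds for nonoptimal feasible $D$.

Almost every ensemble of three states thus has $k=1$. Its smallest network has
$$(m,B)=(0,2),\ (1,5),\ \text{or}\ (2,8)$$
for $s=1$, $2$, or $3$, respectively. The general prescription of Ref. [5] allots two extra ports and nine beam splitters in each case.

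**The worst case.** Let $W$ have unit diagonal and all other entries equal to $-c$, where $0<c<1/(n-1)$. Equation (2.2) holds with $d_i=1-(n-1)c$ and all entries of $Z$ equal to one. Thus $s=n$ and $k=1$. The unique optimum depends continuously on $W$, so these values persist on an open set. By (A), the exact worst-case cost of optimal discrimination is $n-1$ extra ports and $n^2-1$ beam splitters.

**Simpler measurements.** For the uniform ensemble, translation of the density gives $\Pr(W\ge\Delta)=e^{-\mathrm{tr}\,\Delta}$ for every $\Delta\ge0$. Taking $\Delta$ proportional to the identity shows that $y_1$ is exponential [17]. The best measurement that identifies all states equally often succeeds with probability $(1+o(1))y_1/n^2$. The optimum exceeds this by a factor of order $\ln^2n$.

A network without extra ports has $s\le k\le\sqrt s$, and so identifies at most one state. Taking $\Delta=t\,e_ie_i^\dagger$ and a union bound shows that it succeeds with probability at most $(1+o(1))\ln n/n^2$. The extra ports gain a factor of at least $(9\pi^2/64-o(1))\ln n$.

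**More modes than states.** Suppose the states are drawn in $n+\nu$ modes, with $\nu/\ln n\to\alpha<\infty$. Equation (5.2) becomes
$$t\,\mathbb E\gamma^2+(\nu+t/n)\,\mathbb E\gamma=1 .$$
Equation (5.3) is unchanged, and the limiting density becomes $\sqrt{4y-\alpha^2}/(2\pi y)$ on $y>\alpha^2/4$. The two bounds on $\tau$ in Sec. V then apply with $y_*=c_\alpha L^2$, where $c_\alpha$ is the unique solution of
$$\int_{\alpha^2/4}^{c_\alpha}f(y/c_\alpha)\,\frac{\sqrt{4y-\alpha^2}}{2\pi y}\,dy=1 .$$
They give $n^2P/\ln^2n\to c_\alpha$, with $c_0=9\pi^2/64$.

## VIII. Conclusions

We have found the exact size of the smallest multiport for optimal unambiguous discrimination of almost every ensemble. For typical ensembles we have also found, to leading order, the optimal probability, the number of states identified, and the corank of the failure matrix.

Typical ensembles are nearly linearly dependent, so every error-free measurement on them succeeds rarely. The best one gives up all but about $1.39\ln^2n$ of the states. It can therefore be built with a polylogarithmic number of extra ports and a nearly linear number of beam splitters.

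The limits for $s$ and $k$ were proved for the uniform ensemble, whose priors are nearly but not exactly equal. For exactly equal priors, we have proved the limit for $P$ and shown that the same small networks attain a fraction $1-o(1)$ of it. We have not determined $s$ and $k$ for the exact optimum in that case, nor the rates of convergence in Eq. (1.2).
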